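\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\calT}{\mathcal{T}}
\newcommand{\MLAP}{\textup{\textsf{MLAP}}}
\newcommand{\MLAPD}{\textup{\textsf{MLAP-D}}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\scost}{\mathsf{scost}}
\newcommand{\wcost}{\mathsf{wcost}}
\newcommand{\schedS}{\mathsf{S}}
\newcommand{\advS}{\mathsf{S}^\ast}
\newcommand{\OnlFlush}{\textup{\textsc{OnlFlush}}}
\newcommand{\Flush}{\textup{\textsc{Flush}}}

\title{A Short Proof of Competitiveness for Multi-Level Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the \emph{Multi-Level Aggregation Problem} ({\MLAP}), requests appear over
time in a weighted rooted tree. An algorithm serves them by buying subtrees that
contain the root, and it also pays for the time they wait. Bienkowski et~al.\
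proved that trees of depth $D$ admit an $O(D^42^D)$-competitive online algorithm.
The ratio has since been lowered to $O(D^2)$ and, by dual fitting, to $2D$.

We give a short, self-contained proof of their theorem, with the better ratio
$D+1$. The algorithm stores one number per node and moves amounts only between a
node and its parent. The analysis uses a single potential function. It needs no
transformation of the tree, no recursive charging and no linear program. It
applies directly to all left-continuous waiting costs, and for deadlines it
gives ratio $D$.
\end{abstract}


\section{Introduction}

When several requests can share the cost of being served, it pays to collect them
into batches. Collecting takes time, however, and waiting has a cost of its own.
Aggregation problems ask for the best balance between the two. In this paper the
shared costs are the edge weights of a rooted tree, and the decisions are made
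online.

\paragraph{1-level and 2-level aggregation.}
Trees of depth $1$ give the TCP Acknowledgment Problem, whose deterministic
competitive ratio is exactly $2$~\cite{DGS}. Trees of depth $2$ give the Joint
Replenishment Problem. Its ratio lies between $2.754$~\cite{JRP14} and
$3$~\cite{BKLMS}, and it equals $2$ if waiting costs are replaced by
deadlines~\cite{JRP14}.

\paragraph{Multiple-level aggregation.}
Bienkowski et~al.~\cite{MLAP} were the first to bound the competitive ratio of
{\MLAP} by a function of the depth $D$ alone, namely $O(D^42^D)$. They pass to
trees with geometrically decreasing weights, extend the optimal schedule by
pseudo-services, and route charges to these through earlier services of the
algorithm. For the deadline variant, {\MLAPD}, Buchbinder et~al.~\cite{BFNT}
obtained ratio $O(D)$ and McMahan~\cite{McM} ratio $D$; see
also~\cite{ACKPZ,LT}.

For general waiting costs, Azar and Touitou~\cite{AT} achieved $O(D^2)$. They also
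use trees with decreasing weights, and they bound the optimum by constructing a
preflow. The best previous ratio that we know of is $2D$, due to Ahmadian
et~al.~\cite{ACKPZ}. Their algorithm runs on the original tree. To analyze it,
they build in hindsight a dual solution of a configuration linear program,
selecting for each served node the requests that will pay for it. They then prove
this solution feasible by packing the dual variables into the node weights, with a
packing that changes over time.

\subsection{Our Contributions}

We give a deterministic $(D+1)$-competitive algorithm for {\MLAP}
(Theorem~\ref{thm:main}). This implies the main theorem of~\cite{MLAP}, improves
the bound of~\cite{ACKPZ}, and recovers the ratios $2$ and $3$ for one and two
levels. See Table~\ref{tab:results}.

\begin{table}[t]
\begin{center}
\begin{tabular}{r|l|l|}
 & {\MLAP} & {\MLAPD} \\
\hline
depth $1$ & $2$~\cite{DGS} & $1$ \\
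depth $2$ & $3$~\cite{BKLMS} & $2$~\cite{JRP14} \\
depth $D$, first bound & $O(D^42^D)$~\cite{MLAP} & $D^22^D$~\cite{MLAP} \\
depth $D$, later bounds & $O(D^2)$~\cite{AT}, $2D$~\cite{ACKPZ}
   & $O(D)$~\cite{BFNT}, $D$~\cite{McM,ACKPZ} \\
depth $D$, this paper & $\boldsymbol{D+1}$ & $D$ \\
\hline
\end{tabular}
\end{center}
\caption{Upper bounds on deterministic competitive ratios. The bound in bold is new.}
\label{tab:results}
\end{table}

Our main point is the simplicity of the proof. We treat waiting cost as water that
fills buckets at the nodes. The algorithm pays at most $D+1$ times the total amount
of water (Lemma~\ref{lem:alg}), and this amount is at most the optimal cost
(Lemma~\ref{lem:opt}). The lower bound on the optimum is the difficult part of the
earlier proofs. Here it is a check that certain elementary steps do not increase a
potential, and no service is ever compared with an earlier one. The proof uses no
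outside results.

Most ingredients of the algorithm have been used before. Letting a served node
spend its own weight on urgent descendants comes from~\cite{JRP14,MLAP,BFNT}.
Saving partial payments in counters, and the level-by-level count behind
Lemma~\ref{lem:alg}, appear in~\cite{AT,McM,ACKPZ}; McMahan already pictures the
budgets as falling water. Letting waiting costs saturate the edges of a path one
by one, and running this process forward in time to decide what to serve, are ideas
from~\cite{BKLMS,AGGP}. Our notion of urgency is a variant of the maturity time
of~\cite{MLAP}, and the time of the adversary's next service of a node is also used
there.

What we believe to be new is the potential function~\eqref{eq:phi}, together with
the form of the algorithm that makes it work. One counter holds both waiting cost
and payments, a node pays only its children, and a child may be bought several
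times in one service.

Section~\ref{sec:prelim} defines the problem and Section~\ref{sec:main} contains
the whole proof. Section~\ref{sec:models} covers the two alternative models
considered in~\cite{MLAP}.


\section{Preliminaries}
\label{sec:prelim}

\paragraph{Weighted trees.}
Let $\calT$ be a finite tree with root $r$. Each node $v\ne r$ has a weight
$\ell_v>0$, that of the edge to its parent, and $\ell_r=0$. The depth of a node is
its distance from $r$ in edges, and $D$ is the largest depth. We write $\calT_v$
for the subtree formed by $v$ and its descendants, $\ell(X)=\sum_{v\in X}\ell_v$,
and $x^+=\max(x,0)$.

\paragraph{Definition of {\MLAP}.}
An instance consists of $\calT$, a time horizon $H$ and finitely many requests. A
request $\rho$ has a node $\sigma_\rho$, an arrival time $a_\rho\in[0,H]$ and a
waiting cost function $\omega_\rho:[0,\infty)\to[0,\infty]$. This function is
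non-decreasing, left-continuous, and zero on $[0,a_\rho]$. In {\MLAPD} it is $0$ up
to and including a deadline, and $\infty$ afterwards.

A \emph{service} $(X,t)$ consists of a subtree $X$ containing $r$ and a time
$t\le H$, and it costs $\ell(X)$. A \emph{schedule} $\schedS$ is a finite set of
services. It must serve every request $\rho$, which happens at the first service
$(X,t)$ with $\sigma_\rho\in X$ and $t\ge a_\rho$, at waiting cost
$\omega_\rho(t)$. A request that has arrived and has not been served is
\emph{pending}. The total service and waiting costs are $\scost(\schedS)$ and
$\wcost(\schedS)$, and $\cost(\schedS)$ is their sum.

Requests at $r$ can be served at once for free, so we assume there are none. We
also set $\omega_\rho(\infty)=\infty$. This convention does not affect the cost of
any schedule.

\paragraph{Online algorithms.}
An online algorithm knows $\calT$. It learns $\rho$, including the whole function
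$\omega_\rho$, at time $a_\rho$, and it learns $H$ at time $H$. It is
\emph{$R$-competitive} if, on every instance, its cost is at most $R$ times the
cost of every schedule.


\section{A Competitive Algorithm for {\MLAP}}
\label{sec:main}

\subsection{Intuitions}

Give each node $v\ne r$ a bucket of capacity $\ell_v$. Pending requests drip their
waiting cost into the buckets, and a full bucket overflows into that of its parent.
When water is about to reach $r$, we start a service. A node enters the service
only with a full bucket, which pays for its weight. It then pours this water into
the child that would overflow first, and each time a child fills up, the child does
the same. Water that has settled in a bucket only moves down the tree, so it pays
at most once per level.

A child may be filled many times in one service, and this matters. Suppose that a
node of weight $k^2$ has a child of weight $k$ with many urgent leaves of weight
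$1$. Buying that child once would serve only $k$ leaves, which is too few, as
observed in~\cite{MLAP}. Filling it $k$ times serves $k^2$ leaves.

\subsection{Notations}

\paragraph{Buckets.}
Let $b_v\in[0,\ell_v]$ be the current content of the bucket of $v\neq r$. When
water is \emph{added at} $v$, the part that does not fit is added at the parent of
$v$, and so on. Water that reaches $r$ is \emph{lost}. A bucket that receives a
total of $L$, counting its initial content, keeps $\min(\ell_v,L)$ and passes on
$(L-\ell_v)^+$, however $L$ is split into portions. By induction from the leaves,
\emph{the result of several additions does not depend on their order}.

\paragraph{Forecasts.}
Let $t$ be the current time and let $\tau\in[t,\infty]$. The \emph{forecast for
$\tau$} is what would result from adding $\omega_\rho(\tau)-\omega_\rho(t)$ at
$\sigma_\rho$ for every request $\rho$ now pending for the algorithm. In this
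forecast, $v$ receives $L_v(\tau)$ and keeps $b_v(\tau)$, where
\begin{equation}\label{eq:forecast}
\begin{aligned}
L_v(\tau) &= b_v
  +\sum_{\rho\text{ pending at }v}\bigl(\omega_\rho(\tau)-\omega_\rho(t)\bigr)
  +\sum_{u\text{ child of }v}\bigl(L_u(\tau)-\ell_u\bigr)^+,\\
b_v(\tau) &= \min\bigl(\ell_v,L_v(\tau)\bigr).
\end{aligned}
\end{equation}
Both quantities are at least $b_v$ and non-decreasing in $\tau$, and $L_v(\tau)$
may be infinite. We say that $v$ \emph{overflows by $\tau$} if $L_v(\tau)>\ell_v$.

\paragraph{Urgency.}
The sets $\{\tau : u\text{ overflows by }\tau\}$ are upward closed, so they are
ordered by inclusion. A \emph{most urgent} child of $v$ is one whose set is
largest. Thus, if a most urgent child does not overflow by $\tau$, then no child of
$v$ does.

A child $q$ of $r$ is \emph{due} at a time $t<H$ if it overflows by every
$\tau>t$. It is due at time $H$ if it overflows by $\infty$, that is, if $\calT_q$
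contains a pending request.

\subsection{Algorithm {\OnlFlush}}

All buckets start empty. The algorithm follows two rules.

\begin{description}
\item{(R1)} While a request $\rho$ is pending, its waiting cost is added at
$\sigma_\rho$ as it accrues.
\item{(R2)} At any time $t$, after the arrivals at $t$, and for as long as some
child $q$ of $r$ is due: \emph{top up} the bucket of $q$ to $\ell_q$ with new water
and call $\Flush(q)$. The nodes flushed at time $t$, if any, form together with $r$
the service at time $t$.
\end{description}

The procedure $\Flush(v)$ is always called with $b_v=\ell_v$.

\begin{tabbing}
aaa \= aaa \= aaa \= \hspace{8.6cm} \= \kill
\> $\Flush(v)$: \\
\> \> mark the requests at $v$ as no longer pending \> \> (\emph{marking}) \\
\> \> \textbf{while} $b_v>0$ and $\calT_v$ contains a pending request \\
\> \> \> $u\gets$ a most urgent child of $v$ \\
\> \> \> move $\delta=\min(b_v,\ell_u-b_u)$ from $b_v$ to $b_u$ \> (\emph{pouring}) \\
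\> \> \> \textbf{if} $b_u=\ell_u$ \textbf{then} $\Flush(u)$ \\
\> \> $b_v\gets 0$ \> \> (\emph{discarding})
\end{tabbing}

Forecasts, and hence urgency, always refer to the current contents and the
currently pending requests. A node of depth at least $2$ is flushed only within a
flush of its parent, so (R2) produces a subtree containing $r$. This subtree serves
exactly the marked requests.

\begin{lemma}\label{lem:sound}
\textup{(a)} Every call of {\Flush} terminates.
\textup{(b)} Rule \textup{(R1)} never loses water. In particular,
$\omega_\rho(t)$ is finite while $\rho$ is pending.
\end{lemma}

\begin{proof}
(a) Use induction from the leaves. Every iteration of the loop, except possibly the
last, fills a child and leaves it empty. Filling that child $u$ again takes
$\ell_u>0$ out of $b_v$, so there are finitely many iterations.

(b) Let $t<H$ be a time at which (R2) has finished, and let $q$ be a child of $r$.
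By~\eqref{eq:forecast}, $L_q$ is left-continuous at finite times. As $q$ is not
due, the times in $[t,H]$ by which $q$ does not overflow form a closed interval
$[t,m]$ with $m>t$. Until time $m$ or the next arrival, whichever comes first,
$\calT_q$ follows its forecast and loses nothing. If $m<H$ is reached in this way,
then $q$ is due at $m$ and (R2) is applied. The argument starts again after each
arrival and each application of (R2).
\end{proof}

The analysis will also show that (R2) makes only finitely many calls.

\subsection{Competitive Analysis}

Let $W$ be the amount of water introduced so far, by (R1) and by top-ups. We
compare $W$ first with the cost of the algorithm and then with the cost of the
adversary.

\paragraph{The cost of the algorithm.}

\begin{lemma}\label{lem:alg}
Whenever no call of {\Flush} is in progress, the waiting cost accrued so far is at
most $W$, and the total weight of the flushed nodes, counted with multiplicity, is
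at most $D\cdot W$.
\end{lemma}

\begin{proof}
The first claim is immediate from (R1). Let $F_i$ be the total weight of the
flushes at depth $i$, with $F_0=0$. Let $W_i$ be the part of $W$ that first settled
in a bucket of depth $i$. A call $\Flush(v)$ takes exactly $\ell_v$ out of the
bucket of $v$, and pours only into children of $v$. So the buckets of depth $i$
have given up $F_i$ and have gained at most $W_i+F_{i-1}$. Hence
$F_i\le W_i+F_{i-1}$, which gives $F_i\le W_1+\dots+W_i\le W$ for $i=1,\dots,D$.
\end{proof}

\paragraph{The potential function.}
Fix a schedule $\advS$ of finite cost, which we call the adversary's. One exists,
since every request can be served on arrival. We run $\advS$ alongside the
algorithm. Events with the same time are processed in this order: arrivals, the
adversary's services, rule (R2).

Let $\tau_v$ be the time of the first service of $\advS$ that contains $v$ and has
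not been processed yet, with $\tau_v=\infty$ if there is none. Services are
subtrees containing $r$, so
\begin{equation}\label{eq:nested}
\tau_v\le\tau_u\qquad\text{whenever }u\in\calT_v .
\end{equation}
Let $Z$ be the amount of water discarded so far, and define
\begin{equation}\label{eq:phi}
\Phi \;=\; Z+\sum_{v\ne r} b_v(\tau_v).
\end{equation}
In words, each bucket is counted with the content forecast for the moment when the
adversary next serves it. We call $b_v(\tau_v)$ the \emph{term} of $v$.

\begin{lemma}\label{lem:opt}
After every step of the computation, $W\le\cost(\advS)$.
\end{lemma}

\begin{proof}
No water is lost, so $W=Z+\sum_v b_v\le\Phi$. Initially $\Phi=0$. We show that a
service of the adversary increases $\Phi$ by at most its cost, that an arrival
increases $\Phi$ by at most the waiting cost of the new request in $\advS$, and
that no other step increases $\Phi$.

\smallskip\noindent
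\emph{The adversary serves $X$.} Only the terms of nodes $v\in X$ change, and each
stays in $[0,\ell_v]$. So $\Phi$ grows by at most $\ell(X)$.

\smallskip\noindent
\emph{A request $\rho$ arrives.} Let $v_1=\sigma_\rho,v_2,\dots$ be the path from
$\sigma_\rho$ to a child of $r$. The waiting cost of $\rho$ in $\advS$ is
$w=\omega_\rho(\tau_{v_1})$. Only the terms on this path can grow. The term of
$v_i$ grows by at most $e_i=\ell_{v_i}-b_{v_i}(\tau_{v_i})$, evaluated before the
arrival. If some term grows, let $j$ be the largest index for which it does. In the
forecast for $\tau_{v_j}$, add the water of $\rho$ last. By~\eqref{eq:nested}, its
amount is at most $w$, and it finds at least $e_i$ free space in each $v_i$ with
$i<j$. It fills all of that space before it reaches $v_j$. So the term of $v_j$
grows by at most $w-\sum_{i<j}e_i$, and $\Phi$ grows by at most $w$.

\smallskip\noindent
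\emph{Pouring $\delta$ from $v$ to $u$.} Let
$k(\tau)=\min(\delta,\ell_u-b_u(\tau))$, evaluated before the step. This is a
non-increasing function of $\tau$. In the forecast for $\tau$, node $u$ keeps
$k(\tau)$ of the poured water and returns the rest to $v$. Thus $b_u(\tau)$ grows
by $k(\tau)$ and $L_v(\tau)$ falls by $k(\tau)$ (or stays infinite). So the term of
$u$ grows by $k(\tau_u)$, and no other term grows.

Suppose that $k(\tau_u)>0$. Then, before the step, $u$ does not overflow by
$\tau_u$, and hence not by $\tau_v\le\tau_u$. As $u$ is most urgent, no child of
$v$ overflows by $\tau_v$. No request is pending at $v$ itself, so
$L_v(\tau_v)=b_v\le\ell_v$. Therefore the term of $v$ falls by the full amount
$k(\tau_v)$, which is at least $k(\tau_u)$.

\smallskip\noindent
\emph{Time passes between two events.} Rule (R1) adds water that every forecast
had already counted. The order of additions is irrelevant, so no term changes.

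\smallskip\noindent
\emph{Topping up $q$ at time $t$.} The adversary's services at time $t$ have been
processed, so $\tau_q>t$, and $\tau_q=\infty$ if $t=H$. Being due, $q$ overflows by
$\tau_q$, so its term is already $\ell_q$. No other term depends on $b_q$.

\smallskip\noindent
\emph{Marking.} This only removes water from the forecasts.

\smallskip\noindent
\emph{Discarding at $v$.} If $b_v>0$ at this point, then $\calT_v$ contains no
pending request. So the term of $v$ falls from $b_v$ to $0$, while $Z$ grows by
$b_v$. No other term changes.
\end{proof}

Combining the two bounds gives our result.

\begin{theorem}\label{thm:main}
On trees of depth $D$, Algorithm {\OnlFlush} is $(D+1)$-competitive for {\MLAP}
and $D$-competitive for {\MLAPD}.
\end{theorem}

\begin{proof}
By Lemmata~\ref{lem:alg} and~\ref{lem:opt}, after each call made by (R2) the total
weight of all flushes is at most $D\cdot\cost(\advS)<\infty$. Weights are positive,
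so there are finitely many calls. Hence the computation reaches time $H$ and (R2)
finishes there, leaving no request pending. Every node other than $r$ in a service
is flushed at the time of that service. By the same two lemmata, the algorithm's
schedule $\schedS$ therefore satisfies
\[
\wcost(\schedS)\le W\le\cost(\advS)
\qquad\text{and}\qquad
\scost(\schedS)\le D\cdot W\le D\cdot\cost(\advS).
\]
Adding these gives ratio $D+1$. In {\MLAPD} a finite waiting cost is zero, so all
deadlines are met and the ratio is $D$.
\end{proof}


\section{Other Models of Waiting Costs}
\label{sec:models}

Bienkowski et~al.~\cite{MLAP} prove their theorem for continuous waiting costs and
then transfer it to other settings. Left-continuous costs and deadlines are already
covered by Theorem~\ref{thm:main}. The ratio $D+1$ holds in their two remaining
settings as well.

\paragraph{The discrete model.}
Suppose that $H$ and all arrival and service times must be integers, and that
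waiting costs are given only at integers. Extend them by
$\omega_\rho(\tau)=\omega_\rho(\min(\lceil\tau\rceil,H))$ for finite $\tau$. The
extension is left-continuous and preserves the cost of every discrete schedule. At
a non-integral time $t$ the forecast for $\lceil t\rceil$ adds no water, so no node
is due. Thus {\OnlFlush} serves only at integral times, and
Theorem~\ref{thm:main} applies.

\paragraph{Unserved requests.}
Suppose that there is no horizon, and that a request may stay unserved at cost
$\lim_{t\to\infty}\omega_\rho(t)$. Take this limit as the value of
$\omega_\rho(\infty)$; the earlier convention was needed only at time $H$. When
$\rho$ arrives, $\omega_\rho(\tau_{\sigma_\rho})$ is still its waiting cost in
$\advS$, whether or not $\advS$ serves it. So all three lemmata hold with the same
proofs, reading $H$ in Lemma~\ref{lem:sound} as an arbitrarily large time. The cost
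that the algorithm incurs up to any time $t$ is then at most
$(D+1)\cdot\cost(\advS)$, and we let $t\to\infty$.


\end{document}
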